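\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\title[The extension theorem for once-punctured torus bundles]{A short proof of the Azumaya extension theorem for once-punctured torus bundles}
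\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following work of Chinburg, Reid, and Stover on knot complements, Miller gave a sufficient condition for the tautological quaternion algebra on a curve of characters of a hyperbolic once-punctured torus bundle to extend to an Azumaya algebra.

We give a short, self-contained proof of this theorem. It needs no normal forms for reducible representations and no separate treatment of ideal points or irreducible characters. The method also gives the converse on every component, and shows that the criterion can be stated without mentioning the field of definition.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Thurston and of Culler--Shalen \cite{CS}, the $\SL_2(\bbC)$-character variety has been a basic tool for studying cusped hyperbolic $3$-manifolds.
Chinburg--Reid--Stover \cite{CRS} showed that it carries arithmetic information as well.
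Let $\fC$ be a curve component which contains an irreducible character, let $k$ be its field of definition, and let $\tC$ be its smooth projective model over $k$.
There is a natural quaternion algebra $\cA$ over $k(\tC)$, called the \emph{tautological Azumaya algebra}.
If $\cA$ extends over $\tC$, then its specializations, for instance at hyperbolic Dehn fillings, have all their finite ramification above a fixed finite set of rational primes \cite[Thm 1.1]{CRS}.
For the canonical component of a hyperbolic knot, a condition on the Alexander polynomial guarantees that $\cA$ extends \cite[Thm 1.2]{CRS}.

Miller \cite{Miller} found the corresponding conditions for a hyperbolic once-punctured torus bundle $M$.
Let $x,y$ generate the fiber group, let $t$ be the stable letter, and let $\Phi\in\SL_2(\bbZ)$ be the monodromy matrix.
A non-abelian reducible representation $\rho$ of $\pi_1(M)$ has \emph{Type A} if the eigenvalues of $\rho(t)$ differ from $\pm1$, \emph{Type C} if $\rho(t)=\pm\Id$, and \emph{Type B} otherwise.
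We use the same names for their characters.
Let $n$ be the least positive integer killing both $x$ and $y$ in $H_1(M,\bbZ)$, and let $\eta_n$ be a primitive $n^{th}$ root of unity.
The two conditions are:
\medskip
\begin{enumerate}
\item[$(\star_1)$] $\Tr(\Phi)-2$ is the square of an integer, or $w-w^{-1}\in k$ for a square root $w$ of an eigenvalue of $\Phi$;
\medskip
\item[$(\star_2)$] $\eta_n-\eta_n^{-1}\in k$.
\end{enumerate}
\medskip
Our main purpose is to give a short proof of the following result.

\begin{thm}[\cite{Miller}, Theorem 1.1]\label{thm:main}
For a hyperbolic once-punctured torus bundle $M$, consider a component $\fC$ of the character variety which contains an irreducible character and has field of definition $k$.
Assume $(\star_1)$ if $\fC$ contains a character of Type A, and assume $(\star_2)$ if $\fC$ contains a character of Type B or C.
Then $\cA$ extends over $\tC$.
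\end{thm}

The proof in \cite{Miller} works out normal forms for all three types of representation.
It then computes tame symbols, importing from \cite{CRS} a choice of Hilbert symbol and the extension of $\cA$ over ideal points and irreducible characters.
We start instead from a point $p$ where $\cA$ fails to extend.
The parity of a valuation shows in one step that $p$ lies over a reducible character whose eigenvalues, other than $\pm1$, are not in the residue field $k(p)$.
The only thing we need to know about reducible representations is a dichotomy for these eigenvalues.
Beyond the standard facts listed in Section \ref{sec:background}, everything is proved here.

We also supply one missing step.
For Types B and C, the proof in \cite{Miller} uses the inclusion $k(\eta_n)\subset k(p)$.
This follows from $(\star_2)$ when $4\nmid n$, but not formally in general.
Indeed, Theorem \ref{thm:main} becomes false if $k$ is allowed to be larger than the field of definition (Example \ref{ex:largerfield}).
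We settle this by differentiating the action of the monodromy on the characters of the fiber, which shows that a character of Type B or C forces $k$ to be real.
The same computation leads quickly to a sharp converse.

\begin{thm}\label{thm:converse}
With $M$, $\fC$, and $k$ as in Theorem \ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item $\cA$ extends over $\tC$.
\item The assumptions of Theorem \ref{thm:main} hold.
\item $\fC$ contains no character of Type B or C, and if it contains a character of Type A then $\Tr(\Phi)-2$ is the square of an integer.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is stated in \cite[Thm 1.3]{Miller} under an extra irreducibility hypothesis on three subgroups, and the argument there relies on the deformation theory of Heusener--Porti \cite{HP}.
We need neither.

Several of our ingredients are known, and we reprove them because the proofs are short.
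Lemma \ref{lem:nonabelian} can be found in \cite[Lem 3.9]{Porti} and \cite[Lem 2.10]{CRS}, and its proof is a standard dimension count (compare \cite[\S6]{CCGLS}).
Lemma \ref{lem:dichotomy} extracts what is needed from \cite[\S3]{Miller}, including the idea of using the longitude.
Lemma \ref{lem:ramified} is an elementary version of the reduction modulo the maximal ideal of a local division algebra, which is used for integral models in \cite[\S5]{CRS} and \cite[\S6]{Miller}.
Restriction to the fiber is the method of Boyer--Luft--Zhang \cite{BLZ} and Tillmann--Yao \cite{TY}.
The latter deduce from \cite{HP} that a unique smooth branch of irreducible characters passes through each of the reducible characters we consider.
Our direct proof of this uses the classical linearization of the monodromy on the reducible characters of the fiber (see \cite{Cantat}), together with the description of tangent vectors at the trivial character by quadratic forms (see \cite{MW}).

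Section \ref{sec:reducible} treats reducible representations, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:converse} proves Theorem \ref{thm:converse}.
We close in Section \ref{sec:remarks} with some remarks on the role of $k$.

\section{Background}\label{sec:background}

\subsection{Once-punctured torus bundles}
Let $F_2=\langle x,y\rangle$ be the fiber group and $\phi$ the monodromy, so that
\[
\pi_1(M)=\langle x,y,t\mid txt^{-1}=\phi(x),\ tyt^{-1}=\phi(y)\rangle .
\]
As in \cite[\S2.1]{Miller}, the stable letter $t$ is peripheral and commutes with the longitude $[x,y]=xyx^{-1}y^{-1}$.
The matrix $\Phi$ is the action of $\phi$ on $H_1(F_2,\bbZ)$, and hyperbolicity means that $|\Tr(\Phi)|>2$.
Thus the eigenvalues of $\Phi$ and of $\Phi^2$ are real and irrational.
Moreover $H_1(M,\bbZ)=\bbZ\oplus\coker(\Phi-\Id)$, where $t$ generates the first summand and $x,y$ generate the second, which is finite.

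\subsection{Character varieties and fields of definition}
Let $X(M)$ be the variety of complex characters of $\pi_1(M)$.
It is defined over $\bbQ$, and the trace functions $I_\gamma(\chi)=\chi(\gamma)$ generate its coordinate ring.
We use the following standard facts \cite[\S1]{CS}, \cite[Ch.~1]{GIT}.
The map $\Upsilon:\Hom(\pi_1(M),\SL_2(\bbC))\to X(M)$ is onto and sends Zariski closed, conjugation invariant sets to Zariski closed sets.
Its fiber over an irreducible character is a single conjugacy class, of dimension $3$.
The reducible characters form a Zariski closed set.
They are the functions $\lambda+\lambda^{-1}$, where $\lambda:\pi_1(M)\to\bbC^*$ is a homomorphism, unique up to inversion.
For the fiber group, $(I_x,I_y,I_{xy})$ identifies $X(F_2)$ with $\bbC^3$, and
\begin{equation}\label{eqn:fricke}
I_{[x,y]}=I_x^2+I_y^2+I_{xy}^2-I_xI_yI_{xy}-2 .
\end{equation}

From now on $\fC$ is an irreducible component of $X(M)$ containing an irreducible character.
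Such a component is a curve \cite[Thm 1]{TY}, so it contains only finitely many reducible characters.
Following the standing convention of \cite[\S2.4]{Miller}, $k\subset\bbC$ is the field of definition of $\fC$.
It is a number field, and an automorphism of $\bbC$ preserves $\fC$ exactly when it fixes $k$ pointwise.
We give $\fC$ its reduced structure, let $\tC$ be its smooth projective model over $k$, and put $K=k(\tC)$.
We regard a closed point $p\in\tC$ as a complex point by choosing a $k$-embedding $k(p)\subset\bbC$.
If every $I_\gamma$ is regular at $p$, then $p$ \emph{lies over} the character $\gamma\mapsto I_\gamma(p)$ of $\fC$.
Otherwise $p$ is an \emph{ideal point}.
We write $\bbQ(\chi)$ for the field generated by the values of a character $\chi$.

\subsection{Azumaya algebras and tame symbols}
The tautological representation $\rho_\fC$ is an absolutely irreducible representation of $\pi_1(M)$ over a finite extension of $K$, with character $\gamma\mapsto I_\gamma$.
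By definition, $\cA$ is the $K$-span of its image.
This is a quaternion algebra over $K$, in which $\rho_\fC(\gamma)$ has reduced norm $1$ and reduced trace $I_\gamma$.

Write $\cA=(\alpha,\beta)_K$ as a Hilbert symbol.
The \emph{tame symbol} of $\cA$ at a closed point $p$ is the value at $p$ of
\[
(-1)^{\ord_p(\alpha)\ord_p(\beta)}\,\alpha^{\ord_p(\beta)}\beta^{-\ord_p(\alpha)},
\]
taken in $k(p)^*/k(p)^{*2}$.
It does not depend on the choice of $\alpha,\beta$.
The algebra $\cA$ extends to an Azumaya algebra over $\tC$ if and only if its tame symbol is trivial at every closed point \cite[Thm 6.8.3]{Poonen}.

\section{Non-abelian reducible representations}\label{sec:reducible}

We first check that every reducible character on $\fC$ has a type, and then determine the eigenvalues that go with each type.

\begin{lem}\label{lem:nonabelian}
Every reducible character $\chi=\lambda+\lambda^{-1}$ on $\fC$ is the character of a non-abelian reducible representation.
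\end{lem}

\begin{proof}
Let $V$ be an irreducible component of $\Upsilon^{-1}(\fC)$ which dominates $\fC$.
It is conjugation invariant because $\SL_2(\bbC)$ is connected, so $\Upsilon(V)=\fC$.
The general fiber of $V\to\fC$ has dimension $3$, so the fiber over $\chi$ has dimension at least $3$.
It therefore suffices to show that the abelian representations $\rho$ with character $\chi$ form a set of dimension at most $2$.

If $\lambda^2\neq1$, they form the $2$-dimensional conjugacy class of $\diag(\lambda,\lambda^{-1})$.
If $\lambda^2=1$, then $\lambda\rho$ has abelian unipotent, hence torsion-free, image.
So $\lambda\rho$ kills $x$ and $y$ and is determined by the unipotent matrix $\lambda(t)\rho(t)$, and unipotent matrices form a surface.
\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $\rho$ be a non-abelian reducible representation with character $\chi=\lambda+\lambda^{-1}$, and put $w=\lambda(t)$.
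\begin{enumerate}
\item If $\lambda(F_2)\subset\{\pm1\}$, then $w^2$ is an eigenvalue of $\Phi$. Hence $\rho$ has Type A and $(w-w^{-1})^2=\Tr(\Phi)-2$.
\item Otherwise $w=\pm1$. Hence $\rho$ has Type B or C. Moreover $n>2$ and $\chi$ is real valued.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\rho$ is upper triangular with upper left entry $\lambda$.

(1) For $f\in F_2$ we have $\rho(f)=\lambda(f)\left(\begin{smallmatrix}1&u(f)\\0&1\end{smallmatrix}\right)$ with $u\in\Hom(F_2,\bbC)$.
Since $\rho$ is non-abelian, $u\ne0$.
Conjugating by $\rho(t)$ gives $u\circ\phi=w^2u$, so $w^2$ is an eigenvalue of $\Phi$.

(2) Choose $f\in F_2$ with $\lambda(f)\neq\pm1$, and conjugate by an upper triangular matrix to make $\rho(f)$ diagonal.
Suppose $\rho(F_2)$ is abelian, and therefore diagonal.
Then $\rho(tft^{-1})$ and $\rho(f)$ are diagonal with the same upper left entry, so they are equal.
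This makes $\rho(t)$ diagonal and $\rho$ abelian, a contradiction.
Hence $\rho([x,y])$ is a non-trivial unipotent matrix.
It commutes with $\rho(t)$, so $w=\pm1$.
The last two claims hold because $\lambda(x)$ and $\lambda(y)$ are $n^{th}$ roots of unity, not both in $\{\pm1\}$.
\end{proof}

In particular, the eigenvalues of $\rho(t)$ in Type A are never roots of unity, so our description of the types agrees with that of \cite{Miller}.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Points with non-trivial tame symbol}
The next lemma treats all points of $\tC$ at once and uses nothing about $M$.

\begin{lem}\label{lem:ramified}
Suppose the tame symbol of $\cA$ at $p$ is non-trivial.
Then $p$ lies over a reducible character $\lambda+\lambda^{-1}$, and $\lambda(\gamma)\in k(p)$ only if $\lambda(\gamma)=\pm1$.
\end{lem}

\begin{proof}
Write $\cA=(\alpha,\beta)_K$.
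Using $(\alpha,\beta)_K\cong(\beta,\alpha)_K\cong(-\alpha\beta,\beta)_K$ and rescaling by squares, we arrange that $\ord_p(\alpha)=0$ and $\ord_p(\beta)\in\{0,1\}$.
The hypothesis then says that $\ord_p(\beta)=1$ and that $\alpha(p)$ is not a square in $k(p)$.
So $\cO=\cO_{\tC,p}[\sqrt\alpha]$ is a discrete valuation ring with uniformizer $\beta$, and its residue field $L\subset\bbC$ is a quadratic extension of $k(p)$.
Let a bar denote the conjugation of $K(\sqrt\alpha)/K$.
It preserves the valuation and induces the conjugation of $L/k(p)$.
In the usual matrix model of $(\alpha,\beta)_K$,
\[
\rho_\fC(\gamma)=\begin{pmatrix}a&b\\ \beta\bar b&\bar a\end{pmatrix},
\qquad a,b\in K(\sqrt\alpha),\qquad a\bar a-\beta b\bar b=1 .
\]
The term $a\bar a$ has even valuation and the term $\beta b\bar b$ has odd valuation, unless they vanish.
The smaller of the two valuations must therefore be $0$, so $a\in\cO^*$ and $b\in\cO$.

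Thus every $I_\gamma$ is regular at $p$, and $\rho_\fC$ reduces modulo $\beta$ to an upper triangular representation into $\SL_2(L)$.
Its diagonal entries are $\lambda$ and $\bar\lambda=\lambda^{-1}$.
If $\lambda(\gamma)\in k(p)$, then $\lambda(\gamma)=\bar\lambda(\gamma)=\lambda(\gamma)^{-1}$.
\end{proof}

\subsection{The field of definition}\label{sec:field}
We now show that a character of Type B or C forces $k$ to be real.

The monodromy acts on $X(F_2)=\bbC^3$ by the polynomial map $\phi^*(\psi)=\psi\circ\phi$, which fixes the restriction $\chi|_{F_2}$ of every $\chi\in X(M)$.
We identify a tangent vector $\xi$ to $X(F_2)$ at $\chi|_{F_2}$ with the function $\xi(f)=dI_f(\xi)$ on $F_2$.
The derivative of $\phi^*$ is then $\xi\mapsto\xi\circ\phi$.
For $c\in F_2$, consider the condition:
\medskip
\begin{enumerate}
\item[$(\dagger)$] The only tangent vector $\xi$ at $\chi|_{F_2}$ with $\xi\circ\phi=\xi$ and $\xi(c)=0$ is $\xi=0$.
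\end{enumerate}

\begin{lem}\label{lem:tangentBC}
If $\chi=\lambda+\lambda^{-1}$ has Type B or C, then $(\dagger)$ holds for $c=[x,y]$.
\end{lem}

\begin{proof}
Put $\delta=\lambda-\lambda^{-1}$.
Any two of $x,y,xy$ generate $F_2$, so by Lemma \ref{lem:dichotomy} at least two of $\delta(x),\delta(y),\delta(xy)$ are non-zero.
By Equation \eqref{eqn:fricke}, the gradient of $I_c$ at $\chi|_{F_2}$ is
\[
\bigl(-\delta(y)\delta(xy),\ -\delta(x)\delta(xy),\ \delta(x)\delta(y)\bigr)\neq0,
\]
so the equation $\xi(c)=0$ defines a plane.

For $u\in\Hom(F_2,\bbC)$, the function $I_c$ is constant along the path of reducible characters $s\mapsto\lambda e^{su}+\lambda^{-1}e^{-su}$.
Its initial velocity $\delta u$ therefore lies in this plane.
The map $u\mapsto\delta u$ is injective because $\delta$ is non-zero on a generating pair, so these vectors fill the plane.
Finally $\delta\circ\phi=\delta$, so $\delta u$ is $\phi$-invariant only if $u\circ\phi=u$.
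As $1$ is not an eigenvalue of $\Phi$, this forces $u=0$.
\end{proof}

\begin{prop}\label{prop:branch}
Let $\chi\in\fC$ be a reducible character with $\chi(t)\ne0$, and suppose $(\dagger)$ holds for some $c\in F_2$.
Then a unique complex point $p$ of $\tC$ lies over $\chi$, the function $I_c-\chi(c)$ has a simple zero at $p$, and $k\subset k(p)=\bbQ(\chi)$.
\end{prop}

\begin{proof}
We claim that $I_c$ is injective on the irreducible characters in some Euclidean neighborhood $U$ of $\chi$ in $X(M)$.
By $(\dagger)$, the map $(\phi^*-\Id,\,I_c):\bbC^3\to\bbC^4$ is an immersion at $\chi|_{F_2}$, and so is injective nearby.
Hence, for small $U$, the value of $I_c$ at a character in $U$ determines its restriction to $F_2$.
Shrink $U$ so that also $|I_t-\chi(t)|<|\chi(t)|$ on $U$.

Let $\rho_1,\rho_2$ be irreducible representations whose characters lie in $U$ and agree on $F_2$.
Suppose $\rho_1(F_2)$ fixes a line.
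Then it also fixes the image of that line under $\rho_1(t)$, which is a different line.
It fixes no third line, since otherwise it would be central and $\rho_1$ abelian.
So $\rho_1(t)$ swaps two lines and has trace $0$, which the choice of $U$ forbids.
Thus $\rho_1|_{F_2}$ is irreducible, and after conjugation $\rho_1=\rho_2$ on $F_2$.
Schur's lemma gives $\rho_2(t)=\pm\rho_1(t)$, and the choice of $U$ rules out the minus sign.
This proves the claim.

Now consider pairs $(\fC',p')$, where $\fC'$ is a component of $X(M)$ containing an irreducible character and $p'$ is a complex point of its smooth model lying over $\chi$.
A small punctured disk around $p'$ embeds in the set of irreducible characters in $U$.
By the claim, $I_c-\chi(c)$ is injective on it.
This function therefore has a simple zero at $p'$, and takes all sufficiently small non-zero values on the punctured disk.
Two different pairs would give disjoint punctured disks, contradicting the claim.
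So there is just one pair $(\fC,p)$.

An automorphism of $\bbC$ fixing $\bbQ(\chi)$ permutes the pairs.
Hence it preserves $\fC$, so fixes $k$ pointwise, and it fixes $p$.
This shows that $k\subset k(p)\subset\bbQ(\chi)$, and the inclusion $\bbQ(\chi)\subset k(p)$ is clear.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the tame symbol of $\cA$ is non-trivial at some $p$.
By Lemma \ref{lem:ramified}, $p$ lies over a reducible character $\chi=\lambda+\lambda^{-1}$ on $\fC$.
By Lemma \ref{lem:nonabelian}, $\chi$ has Type A, B, or C, and so Lemma \ref{lem:dichotomy} applies.

In Type A, $w=\lambda(t)\neq\pm1$ satisfies $(w-w^{-1})^2=\Tr(\Phi)-2$.
Either alternative in $(\star_1)$ makes this a square in $k$, so $w-w^{-1}\in k$.
Since $w+w^{-1}=\chi(t)\in k(p)$, we get $w\in k(p)$, contradicting Lemma \ref{lem:ramified}.

In Type B or C we have $\chi(t)=\pm2$, so Lemma \ref{lem:tangentBC} and Proposition \ref{prop:branch} give $k\subset\bbQ(\chi)\subset\bbR$.
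But $\eta_n-\eta_n^{-1}$ is not real, because $n>2$.
This contradicts $(\star_2)$.

All tame symbols are therefore trivial, and $\cA$ extends over $\tC$.
\end{proof}

\begin{rem}\label{rem:short}
Section \ref{sec:field} can be skipped altogether if $\eta_n\in k$.
In Type B or C, one of $\lambda(x),\lambda(y)$ is then an element of $k$ other than $\pm1$, which already contradicts Lemma \ref{lem:ramified}.
This is the case treated by the argument in \cite{Miller}, and in this form the proof works over any number field containing the field of definition.
It covers $(\star_2)$ whenever $4\nmid n$.
Indeed, an automorphism fixing $\eta_n-\eta_n^{-1}$ sends $\eta_n$ to $\eta_n$ or $-\eta_n^{-1}$, and the latter has order $n$ only if $4\mid n$.
\end{rem}

\section{The converse}\label{sec:converse}

To prove Theorem \ref{thm:converse} we need the Type A counterpart of Lemma \ref{lem:tangentBC}.

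\begin{lem}\label{lem:tangentA}
If $\chi=\lambda+\lambda^{-1}$ has Type A, then $(\dagger)$ holds for $c=[t,x]=\phi(x)x^{-1}$.
\end{lem}

\begin{proof}
Here $\lambda(F_2)\subset\{\pm1\}$.
For $u\in\Hom(F_2,\bbC)$, the holomorphic path of characters $s\mapsto2\lambda\cosh(\sqrt{s}\,u)$ starts at $\chi|_{F_2}$ with velocity $\lambda u^2$.
The squares $u^2$ span the $3$-dimensional space of complex quadratic forms on $H_1(F_2,\bbZ)$.
So every tangent vector is $\lambda q$ for such a form $q$.
If $\lambda q$ is $\phi$-invariant and vanishes at $c$, then $q$ vanishes at $v=(\Phi-\Id)x\neq0$, and hence at $\Phi v$ and $\Phi^2v$.
No two of these three vectors are proportional, since $\Phi$ and $\Phi^2$ have no rational eigenvectors.
Therefore $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) is Theorem \ref{thm:main}.
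Assume (1), and let $\chi=\lambda+\lambda^{-1}\in\fC$ have Type A, B, or C.
In Type A put $(g,h)=(t,x)$.
Otherwise let $(g,h)$ be $(x,y)$ or $(y,x)$, chosen so that $\lambda(g)\neq\pm1$.
By Lemma \ref{lem:dichotomy}, $\chi(t)^2$ is $\Tr(\Phi)+2$ or $4$, so $\chi(t)\neq0$.
Lemmas \ref{lem:tangentBC} and \ref{lem:tangentA} allow us to apply Proposition \ref{prop:branch} with $c=[g,h]$.
At the point $p$ over $\chi$, we find that $k(p)=\bbQ(\chi)$ and that $I_{[g,h]}-2$ is a uniformizer, while $I_g^2-4$ is a unit.

Put $G=\rho_\fC(g)$ and $H=\rho_\fC(h)$.
The elements $G-G^{-1}$ and $GH-HG$ of $\cA$ anticommute, and their squares are $I_g^2-4$ and $I_{[g,h]}-2$.
This gives the familiar Hilbert symbol $\cA=(I_g^2-4,\,I_{[g,h]}-2)_K$ (compare \cite[\S3.6]{MR}).
The tame symbol at $p$ is thus the class of
\[
\chi(g)^2-4=\bigl(\lambda(g)-\lambda(g)^{-1}\bigr)^2,
\]
and by (1) this number is a square in $\bbQ(\chi)$.

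In Type B or C the number is negative and $\bbQ(\chi)$ is real, so these types cannot occur.
In Type A the number is $\Tr(\Phi)-2$, and $\bbQ(\chi)=\bbQ(\chi(t))=\bbQ(\sqrt{\Tr(\Phi)+2})$.
Hence $\Tr(\Phi)-2$ or $\Tr(\Phi)^2-4$ is a square in $\bbQ$.
The second is impossible because the eigenvalues of $\Phi$ are irrational.
This proves (3).
\end{proof}

\section{Some final remarks}\label{sec:remarks}

Miller asks in \cite[\S8]{Miller} whether the conditions involving $k$ can be dropped from the criterion.
Theorem \ref{thm:converse} shows that they can.
Condition $(\star_2)$ never holds on a component where it is required, and the second alternative in $(\star_1)$ adds nothing to the first.

It is nevertheless essential in Theorem \ref{thm:main} that $k$ be the field of definition.
We show this with a line of characters found by Baker--Petersen \cite{BP}.

\begin{ex}\label{ex:largerfield}
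Let $\phi(x)=x(yx)^8$ and $\phi(y)=yx$, so that $n=8$.
Let $\mathbf{i},\mathbf{j}$ be the standard generators of the quaternion algebra $(z^2-4,-1)_{\bbQ(z)}$, and put $T=(z+\mathbf{i})/2$.
Both $T$ and $\mathbf{j}$ have norm $1$, and $\mathbf{j}T\mathbf{j}^{-1}=T^{-1}$.
It follows that
\[
t\mapsto T,\qquad x\mapsto T^{-2},\qquad y\mapsto\mathbf{j}
\]
defines a representation of $\pi_1(M)$.
It is the tautological representation of a line $\fC$ defined over $\bbQ$, with coordinate $z=I_t$.
Since $I_y=0$ on $\fC$, there is no character of Type A on $\fC$.
The tame symbol at $z=2$ is $-1$.

Now extend scalars to $k'=\bbQ(\sqrt{-2})$.
This field contains $\eta_8-\eta_8^{-1}=\pm\sqrt{-2}$, so $(\star_2)$ holds with $k'$ in place of $k$.
But $-1$ is not a square in $k'$, so $\cA$ still does not extend.
\end{ex}

By Remark \ref{rem:short}, Theorem \ref{thm:main} does hold over every number field $k'\supset k$ once $(\star_2)$ is replaced by the condition $\eta_n\in k'$.

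\begin{thebibliography}{99}

\bibitem{BP}
K.~L. Baker and K.~L. Petersen.
\newblock Character varieties of once-punctured torus bundles with tunnel number one.
\newblock {\em Internat. J. Math.}, 24(6):1350048, 2013.

\bibitem{BLZ}
S.~Boyer, E.~Luft, and X.~Zhang.
\newblock On the algebraic components of the $\mathrm{SL}(2,\mathbb{C})$ character varieties of knot exteriors.
\newblock {\em Topology}, 41(4):667--694, 2002.

\bibitem{Cantat}
S.~Cantat.
\newblock Bers and H\'enon, Painlev\'e and Schr\"odinger.
\newblock {\em Duke Math. J.}, 149(3):411--460, 2009.

\bibitem{CRS}
T.~Chinburg, A.~W. Reid, and M.~Stover.
\newblock Azumaya algebras and canonical components.
\newblock {\em Int. Math. Res. Not. IMRN}, (7):4969--5036, 2022.

\bibitem{CCGLS}
D.~Cooper, M.~Culler, H.~Gillet, D.~D. Long, and P.~B. Shalen.
\newblock Plane curves associated to character varieties of $3$-manifolds.
\newblock {\em Invent. Math.}, 118(1):47--84, 1994.

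\bibitem{CS}
M.~Culler and P.~B. Shalen.
\newblock Varieties of group representations and splittings of $3$-manifolds.
\newblock {\em Ann. of Math. (2)}, 117(1):109--146, 1983.

\bibitem{HP}
M.~Heusener and J.~Porti.
\newblock Deformations of reducible representations of $3$-manifold groups into $\mathrm{PSL}_2(\mathbb{C})$.
\newblock {\em Algebr. Geom. Topol.}, 5:965--997, 2005.

\bibitem{MR}
C.~Maclachlan and A.~W. Reid.
\newblock {\em The arithmetic of hyperbolic $3$-manifolds}, volume 219 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 2003.

\bibitem{MW}
J.~March\'e and M.~Wolff.
\newblock The parallelogram identity on groups and deformations of the trivial character in $\mathrm{SL}_2(\mathbb{C})$.
\newblock arXiv:1805.06293.

\bibitem{Miller}
N.~Miller.
\newblock Azumaya algebras and once-punctured torus bundles.
\newblock arXiv:2303.16309, 2023.

\bibitem{GIT}
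D.~Mumford, J.~Fogarty, and F.~Kirwan.
\newblock {\em Geometric invariant theory}.
\newblock Springer-Verlag, Berlin, third edition, 1994.

\bibitem{Poonen}
B.~Poonen.
\newblock {\em Rational points on varieties}, volume 186 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2017.

\bibitem{Porti}
J.~Porti.
\newblock Torsion de Reidemeister pour les vari\'et\'es hyperboliques.
\newblock {\em Mem. Amer. Math. Soc.}, 128(612), 1997.

\bibitem{TY}
S.~Tillmann and Y.~Yao.
\newblock On the topology of character varieties of once-punctured torus bundles.
\newblock {\em Algebr. Geom. Topol.}, 25(9):5389--5437, 2025.
\newblock Numbering as in arXiv:2206.14954.

\end{thebibliography}

\end{document}
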